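\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kka}{kk^{\mathrm{alg}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}
\title{The bivariant $K$-theory of the Weyl algebra by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Cuntz's theorem that the Weyl algebra $W$ is
isomorphic to $\Cz$ in the category $\kka$. An explicit left inverse
for the unit map is obtained by truncating a family of weighted shift
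representations. A rotation in $W\otimes W$ shows that it is also a
right inverse. Nothing is needed about $\kka$ beyond its construction
as a category.
\end{abstract}

\section{Introduction}
Let $W$ be the Weyl algebra, that is, the unital complex algebra with
generators $x,y$ and relation $xy-yx=1$. Cuntz constructed in \cite{Cu}
a bivariant $K$-theory $\kka$ for locally convex algebras. He proved
that $W$, topologized by all its seminorms, is isomorphic to $\Cz$ in
the resulting category. In this note we derive that theorem directly
from the definition of $\kka$.

The proof in \cite[\S\S11--12]{Cu} goes through an extension
$0\to I\to W'\to W\to 0$. A normal form and a faithful representation
lead to a Morita equivalence between $I$ and an algebra of polynomials.
The algebra $W'$ is shown to vanish in $\kka$ by means of a diffotopy
in the Toeplitz algebra, quasihomomorphisms and a second Morita
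equivalence. The long exact sequences then give the result. The only
other proof known to us is that of Guti\'errez and Valqui \cite{GV},
who treat a large class of generalized Weyl algebras. Following
\cite{Cu} and Gabriel and Grensing \cite{GG}, they too construct an
extension of Toeplitz type, identify its ideal and its middle term in
$\kka$, and use the associated exact triangle.

Our argument has two steps. First, $W$ acts by differential operators
on $z^{\lambda}\Cz[z,z^{-1}]$ for every $\lambda$. When $\lambda$ is an
integer this module contains the submodule $\Cz[z]$. Interpolating
between the projections onto $\Cz[z]$ at two consecutive integers gives
an element of $\kka(W,\Cz)$, which is visibly a left inverse for the
unit map $\Cz\to W$. Second, the two inclusions of $W$ into
$W\otimes W$ are joined by a rotation, and this makes the left inverse
two-sided. There is no auxiliary algebra whose class has to be
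computed, and we do not use excision, Bott periodicity, Morita
contexts, quasihomomorphisms or the Toeplitz algebra.

Both steps have antecedents. Weighted shifts with a continuous
parameter already appear in Cuntz's representation of $W'$
\cite[\S11]{Cu}, and cutting down a representation by an almost
invariant projection is the usual way to produce a Toeplitz extension.
The second step is Atiyah's rotation trick from his proof of Bott
periodicity \cite{At}, which has been used for locally convex algebras
by Grensing \cite{Gr}. What we add is the observation that the trick
applies to $W$, together with a form of the index class for which all
verifications are immediate.

\section{Locally convex algebras and their bivariant $K$-groups}
This section recalls the definitions of \cite[\S\S2--4]{Cu}. Locally
convex algebras are complete and have jointly continuous
multiplication. We write $\otimes$ for the algebraic tensor product and
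$\hot$ for the completed projective one.

Let $\Cz[0,1]$ be the algebra of smooth functions on $[0,1]$ whose
derivatives of positive order vanish at both endpoints. Let $\Cz(0,1)$
be the ideal of those functions which themselves vanish at both
endpoints, and put $B(0,1)=B\hot\Cz(0,1)$. We fix once and for all
$$h\in\Cz[0,1]\quad\text{with}\quad h(0)=1,\quad h(1)=0 .$$
The algebra of rapidly decreasing $\Nz\times\Nz$-matrices is denoted by
$\cK$, and its matrix unit $e_{00}$ by $e$. A diffotopy from $A$ to $B$
is a continuous homomorphism $A\to\mathcal C^\infty([0,1])\hot B$, and
$\langle A,B\rangle$ is the set of diffotopy classes of continuous
homomorphisms.

\subsection{The tensor algebra and the fine topology}
Let $T_{\rm alg}A=\bigoplus_{n\ge1}A^{\otimes n}$. Consider all
homomorphisms from $T_{\rm alg}A$ to locally convex algebras that are
continuous on $A$. The completion of $T_{\rm alg}A$ for the coarsest
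topology making them continuous is $TA$. The kernel of the
multiplication map $TA\to A$ is $JA$.

The \emph{fine} topology on a vector space is the one defined by all
seminorms. Every linear map from such a space to a locally convex space
is continuous. The following lemma disposes of all continuity questions
below. Its first assertion is \cite[2.1]{Cu}, and we include a proof.

\begin{lemma}\label{fine}
An algebra $A$ with a countable basis is a locally convex algebra in
the fine topology. Moreover $TA=T_{\rm alg}A$, and the topology of $JA$
is the fine one.
\end{lemma}
\begin{proof}
As a locally convex direct sum of lines, $A$ is complete. Given a basis
$(b_i)$ and a seminorm $\alpha$, put
$c_i=1+\max_{k,l\le i}\alpha(b_kb_l)$. Then $\alpha(b_ib_j)\le c_ic_j$.
Hence $\alpha(ab)\le\beta(a)\beta(b)$ for the seminorm
$\beta(\sum\lambda_ib_i)=\sum|\lambda_i|c_i$.

This applies also to $T_{\rm alg}A$. The identity map onto
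$T_{\rm alg}A$ with the fine topology is therefore one of the
homomorphisms used to define $TA$. So $TA$ is $T_{\rm alg}A$ with the
fine topology. Finally, every seminorm on $JA$ extends to $TA$.
\end{proof}

\subsection{The category $\kka$}
By definition
$$\kka(A,B)=\varinjlim_k\;\langle J^kA,\ \cK\hot B(0,1)^k\rangle .$$
The connecting maps send $\alpha:D\to E$ to the homomorphism
$JD\to E(0,1)$ obtained by restricting
$d_1\otimes\dots\otimes d_n\mapsto h^n\alpha(d_1\cdots d_n)$. These
groups are the morphism sets of a category, whose composition is
written from left to right. A continuous homomorphism $\varphi:A\to B$
has a class $kk(\varphi)$, represented for $k=0$ by $e\otimes\varphi$.

We shall only meet the stages $k=0$ and $k=1$. Write
$[\gamma]\in\kka(A,B)$ for the class of a continuous homomorphism
$\gamma:JA\to\cK\hot B(0,1)$. Applying the connecting map to
$e\otimes\id_A$ shows that the identity of $A$ is
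\begin{equation}\label{unit}
1_A=[e\otimes\rho_A],
\end{equation}
where $\rho_A:JA\to A(0,1)$ is the restriction of
$a_1\otimes\dots\otimes a_n\mapsto h^na_1\cdots a_n$. Products with the
classes of continuous homomorphisms $\varphi:A'\to A$ and
$\psi:B\to B'$ are given by composition:
\begin{equation}\label{prod}
kk(\varphi)\cdot[\gamma]=[\gamma\circ J(\varphi)],\qquad
[\gamma]\cdot kk(\psi)=[(\id_{\cK}\otimes\psi(0,1))\circ\gamma].
\end{equation}
This is all that we use about the product.

\section{Almost multiplicative maps}
From now on $A$ and $B$ are algebras with a countable basis, carrying
the fine topology.

Let $\cL$ be the algebra of $\Zz\times\Zz$-matrices over $\Cz[0,1]$
with only finitely many non-zero diagonals. It needs no topology. The
matrices that have finitely many non-zero entries, all lying in
$\Cz(0,1)$, form an ideal $\cF$ in $\cL$. Enumerating $\Zz$ as
$0,1,-1,2,-2,\dots$ identifies $B\otimes\cF$ with a subalgebra of
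$\cK\hot B(0,1)$ and preserves the matrix unit $e=e_{00}$.

\begin{definition}
A linear map $s:A\to B\otimes\cL$ is \emph{almost multiplicative} if
the induced map $A\to B\otimes(\cL/\cF)$ is a homomorphism.
\end{definition}

For such a map, the homomorphism
$a_1\otimes\dots\otimes a_n\mapsto s(a_1)\cdots s(a_n)$ on $TA$ factors
through $A$ modulo $B\otimes\cF$. It therefore restricts to a
\emph{classifying map}
$$\gamma_s:JA\longrightarrow B\otimes\cF\subset\cK\hot B(0,1),$$
which is continuous by Lemma \ref{fine}. We put
$[s]=[\gamma_s]\in\kka(A,B)$. For homomorphisms $\varphi$ and $\psi$,
the formulas (\ref{prod}) become
\begin{equation}\label{nat}
kk(\varphi)\cdot[s]=[s\circ\varphi],\qquad
[s]\cdot kk(\psi)=[(\psi\otimes\id_{\cL})\circ s].
\end{equation}

Let $q\in\cL$ be the diagonal projection onto the indices $n\ge1$, and
put
$$p=he+q=\mathrm{diag}(\dots,0,0,h,1,1,\dots)\in\cL .$$

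\begin{lemma}\label{classes}
{\rm(a)} The map $s:A\to A\otimes\cL$, $a\mapsto a\otimes p$, is almost
multiplicative and $[s]=1_A$.

{\rm(b)} Let $s_\theta:A\to B\otimes\cL$, $\theta\in[0,\pi/2]$, be
almost multiplicative maps such that $s_\theta(a)$ is a trigonometric
polynomial in $\theta$ for each $a$. Then $[s_0]=[s_{\pi/2}]$.
\end{lemma}
\begin{proof}
(a) We have $p^n=h^ne+q$, and in particular $p-p^2\in\cF$. The
homomorphism induced on $TA$ is
$$a_1\otimes\dots\otimes a_n\longmapsto
a_1\cdots a_n\otimes h^ne\;+\;a_1\cdots a_n\otimes q .$$
The second term vanishes on $JA$. So $\gamma_s=e\otimes\rho_A$, and
(\ref{unit}) applies.

(b) Each $w\in JA$ is a finite sum of tensors, so
$\gamma_{s_\theta}(w)$ is again a trigonometric polynomial in $\theta$.
It thus varies smoothly in a finite-dimensional subspace of
$B\otimes\cF$. The $\gamma_{s_\theta}$ therefore form a diffotopy,
which is continuous by Lemma \ref{fine}.
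\end{proof}

\section{An index class for the Weyl algebra}
Let $(\varepsilon_n)_{n\in\Zz}$ be the standard column vectors. Define
$X,Y\in\cL$ by
$$X\varepsilon_n=(n-1+h)\,\varepsilon_{n-1},\qquad
Y\varepsilon_n=\varepsilon_{n+1}.$$
If one thinks of $\varepsilon_n$ as $z^{n-1+h}$, these are $d/dz$ and
multiplication by $z$. Since $XY-YX=1$, there is a unital homomorphism
$\varphi:W\to\cL$ with $\varphi(x)=X$ and $\varphi(y)=Y$.

\begin{lemma}\label{index}
The linear map $\tau:W\to\cL$, $\tau(a)=\varphi(a)p$, is almost
multiplicative and satisfies $\tau(1)=p$.
\end{lemma}
\begin{proof}
Clearly $\tau(1)=p$. Since
$$\tau(ab)-\tau(a)\tau(b)=\varphi(a)\,(1-p)\varphi(b)p ,$$
it suffices to show that $(1-p)\varphi(b)p\in\cF$. The $(m,n)$-entry of
this matrix is zero unless $m\le0\le n$, and each diagonal contains
only finitely many such positions. Hence only finitely many entries are
non-zero.

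It remains to evaluate at the two endpoints of $[0,1]$. Where $h=1$,
the matrix $p$ is the projection onto the span of the $\varepsilon_n$
with $n\ge0$, and $X\varepsilon_0=0$. Where $h=0$, it is the projection
onto the span of the $\varepsilon_n$ with $n\ge1$, and
$X\varepsilon_1=0$. In both cases the range of $p$ is invariant under
$X$ and $Y$, hence under $\varphi(b)$. So $(1-p)\varphi(b)p$ vanishes
at both endpoints.
\end{proof}

\section{Rotation and the class of $W$ in $\kka$}
\begin{theorem}\label{main}
The unit map $j:\Cz\to W$ is an isomorphism in $\kka$. Its inverse is
$[\tau]\in\kka(W,\Cz)$.
\end{theorem}
\begin{proof}
Since $\tau(1)=p$, formula (\ref{nat}) and Lemma \ref{classes}(a) give
$$kk(j)\cdot[\tau]=[\tau\circ j]=1_{\Cz}.$$
For the other product, define unital homomorphisms
$\Delta_\theta:W\to W\otimes W$ by
\begin{align*}
\Delta_\theta(x)&=\cos\theta\;(x\otimes1)+\sin\theta\;(1\otimes x),\\
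\Delta_\theta(y)&=\cos\theta\;(y\otimes1)+\sin\theta\;(1\otimes y).
\end{align*}
They exist because the commutator of these two elements is
$\cos^2\theta+\sin^2\theta=1$. Put
$$s_\theta=(\id_W\otimes\tau)\circ\Delta_\theta:\;
W\longrightarrow W\otimes\cL .$$
Modulo $W\otimes\cF$ this is a composition of two homomorphisms, by
Lemma \ref{index}. So $s_\theta$ is almost multiplicative. Each
$s_\theta(a)$ is a trigonometric polynomial in $\theta$, and
$$s_0(a)=a\otimes p,\qquad s_{\pi/2}(a)=1\otimes\tau(a).$$
By (\ref{nat}) and the two parts of Lemma \ref{classes},
$$[\tau]\cdot kk(j)=[s_{\pi/2}]=[s_0]=1_W .\qedhere$$
\end{proof}

\begin{remark}
Let $A$ have a countable basis. Replace $j$, $\tau$ and $s_\theta$ in
this proof by their tensor products with $\id_A$. Both
$(\id_A\otimes\tau)\circ(\id_A\otimes j)$ and $\id_A\otimes s_0$ have
the form $a\mapsto a\otimes p$, so the same two computations show that
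$A\to A\otimes W$ is an isomorphism in $\kka$. By induction, the higher
Weyl algebras $W_n=W^{\otimes n}$ are isomorphic to $\Cz$ in $\kka$.
The Chern--Connes character of \cite[\S9]{Cu} is a functor from $\kka$
to bivariant periodic cyclic homology, so these maps are isomorphisms
there as well. This recovers the consequences for $W$ and $W_n$ drawn
in \cite[\S12]{Cu}.
\end{remark}

\end{document}
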